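\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Four}{\mathfrak{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pt}{Pt}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator*{\colim}{colim}

\title{A Short Proof of the Chromatic Fourier Isomorphism}
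\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barthel, Carmeli, Schlank and Yanovski
that the chromatic Fourier transform is an isomorphism over the $T(n)$-local
higher cyclotomic extensions. Over a sufficiently large ring, a delooping argument
identifies the group algebra of a $\pi$-finite spectrum with the algebra of functions
on its space of characters. The characters are then determined by the fact that $p$
is a prime number. We use ambidexterity, the nilpotence theorem, and the ranks
computed by Ravenel and Wilson. The Hopkins--Lurie duality theorem, on which the
original proof rests, is not used, and the Galois property of the cyclotomic
extensions is proved along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection{Background \& overview}

Let $M$ be a finite abelian group and let $k$ be an algebraically closed field of
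characteristic zero. One can prove that the discrete Fourier transform of $M$ is
invertible without writing it down. First, the group algebra $k[M]$ is separable,
so it is the algebra of functions on its set of points $\Hom(M,k^\times)$. Second,
counting dimensions for $M=C_p$ shows that $k$ has exactly $p$ roots of unity of
order dividing $p$, and this identifies $\Hom(M,k^\times)$ with the Pontryagin dual
of $M$. Third, the resulting isomorphism descends from $k$ to a cyclotomic field.

In this paper, we show that the same three steps prove the main theorem of
\cite{BCSY}. Fix a prime $p$.

\begin{theorem}[{\cite[Theorem A]{BCSY}}; see \ref{main}]\label{A}
Let $n,r\ge1$. The $T(n)$-local sphere has a faithful $(\ZZ/p^r)^\times$-Galois
extension $R^f_{n,r}$ that admits an isomorphism of $T(n)$-local commutative
$R^f_{n,r}$-algebras
\[
    R^f_{n,r}[M] \iso (R^f_{n,r})^{\Omega^{\infty-n}M^*},
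\]
natural in the connective $\pi$-finite $\ZZ/p^r$-module $M$. Here $M^*$ denotes the
Pontryagin dual.
\end{theorem}

The extension and the map that we construct are the same as those of \cite{BCSY}.

The proof in \cite{BCSY} starts from the corresponding isomorphism over the
Lubin--Tate spectrum $E_n$, due to Hopkins and Lurie \cite[Corollary 5.3.26]{HL}.
That result depends on a description of the $E_n$-homology of Eilenberg--Mac\,Lane
spaces, with its cup product pairings, through Dieudonn\'e modules and alternating
powers of $p$-divisible groups (see also \cite{BL} for a duality in Morava
$K$-theory). It is then carried over to the cyclotomic extensions of \cite{Cyclo} by
a theory of affineness, orientations and virtual orientability. Recent work, such as
\cite{Keidar,Myers}, quotes the outcome, and we know of no other proof.

Our argument replaces both of these stages. It relies on three facts, stated in
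Section~\ref{sec:prelim}, each of which is also used by the original proof:
\begin{enumerate}
    \item the ambidexterity of $\pi$-finite spaces in $\Sp_{T(n)}$;
    \item the completed $E_n$-homology of $B^jC_p$ is even and free of finite rank,
    and the rank exceeds $1$ exactly when $j\le n$;
    \item the nilpotence theorem.
\end{enumerate}
In (2), nothing is needed about products, coproducts or pairings.

\subsubsection{Splitting rings}

The role of the field $k$ is played by what we call a \emph{splitting ring}
(Definition~\ref{def:splitting}). Such a ring is built like an algebraic closure, by
adjoining characters and homotopies between characters for as long as the result
stays non-zero. We never need to know its homotopy groups.

\begin{theorem}[\ref{split}, \ref{roots}]\label{B}
Let $R$ be a splitting ring which is an $E_n$-algebra. For every connective
$\pi$-finite $p$-local spectrum $M$, evaluation at characters is an isomorphism
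\[
    R[M]\iso R^{\Map(M,R^\times)}.
\]
Moreover, $\Map(C_p,R^\times)\simeq B^nC_p$.
\end{theorem}

The first claim is trivial for $n$-connected $M$, and we pass from $\Sigma M$ to $M$
as follows. The algebra $R[\Sigma M]$ is the self-intersection of a point of $R[M]$.
If it is the algebra of functions on the space of loops at that point, then
ambidexterity forces the functions on the component of the point to be a direct
factor of $R[M]$. Over a splitting ring, these factors exhaust $R[M]$.

For the second claim, $\Map(C_p,R^\times)$ is a product of Eilenberg--Mac\,Lane spaces,
so the first claim writes $R[C_p]$ as a tensor product. Its rank $p$ is prime, so
there is only one factor. Thus, we prove Fourier inversion first, and identify the
dual group afterwards. Theorem~\ref{A} follows by descent.

\subsubsection{Spherical duality}

As a complement, we deduce from Theorem~\ref{B} the Fourier isomorphism over $E_n$
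for spectra that need not be $\ZZ$-modules. For this statement only, we use one more
input, namely the computation of Burklund, Schlank and Yuan
\cite[Proposition 8.14]{Null} that is used for the same purpose in \cite{BCSY}.

\begin{theorem}[{\cite[Theorem D]{BCSY}}; see \ref{spherical}]\label{C}
Let $n\ge 1$ and let $I$ be the $p$-local Brown--Comenetz dual of the sphere. The
$K(n)$-local commutative $E_n$-algebras $E_n[M]$ and $E_n^{\Map(M,\Sigma^nI)}$ are
isomorphic, naturally in the connective $\pi$-finite $p$-local spectrum $M$.
\end{theorem}

We do not revisit the categorified transform or the applications given in \cite{BCSY}.

\subsubsection{Relation to other work}

Splitting rings are a weak form of the Nullstellensatzian rings of \cite{Null}, from
which we take the idea. Their existence is formal, and does not require the chromatic
Nullstellensatz. The formula $\Map(C_p,E_n^\times)\simeq B^nC_p$ was conjectured in
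\cite[Conjecture 5.4.14]{HL}, later announced by Hopkins and Lurie, and proved in
\cite{Null}.

The hypothesis of Proposition~\ref{factor} compares relative tensor products with
functions on path spaces. It has the form of the Galois condition of \cite{Rognes}
and of the Eilenberg--Moore conditions in \cite[\S5.4]{HL} and
\cite[Theorem 2.38]{BCSY}. Delooping inductions over an algebraically closed base also
occur in proofs of Mandell's theorem \cite{Mandell}; see \cite{BS} for a recent one.
Finally, the method of descent in Section~\ref{sec:fourier}, which is to test maps of
dualizable objects after a base change, is that of \cite[\S2.1]{Cyclo} and \cite{BCSY}.
What we believe to be new is the direct proof of Theorem~\ref{B}, and its use in place
of the Hopkins--Lurie theorem.

\subsubsection{Organization}

Section~\ref{sec:prelim} states the three inputs. In Section~\ref{sec:split} we prove
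Theorem~\ref{B}, and in Section~\ref{sec:fourier} we deduce Theorem~\ref{A}.
Section~\ref{sec:spherical}, on which nothing else depends, proves Theorem~\ref{C}.

\subsubsection{Notation and conventions}

We use the language of $\infty$-categories, and fix a height $n\ge1$.
\begin{enumerate}
    \item A \emph{ring} is a commutative algebra in $\Sp_{T(n)}$, and algebras over a
    ring are commutative. Modules, tensor products and colimits of modules and algebras
    are $T(n)$-local. We write $\one$ for the $T(n)$-local sphere and $E=E_n$ for the
    Lubin--Tate spectrum with residue field $\overline{\FF}_p$. On $E$-modules,
    $T(n)$-localization agrees with $K(n)$-localization.

    \item For a ring $R$ and a space $X$, the colimit and the limit of the constant
    $X$-shaped diagram on $R$ are denoted $R[X]$ and $R^X$. The group algebra
    $R[M]=R[\Omega^\infty M]$ of a connective spectrum $M$ is characterized by
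    $\Map_{R\text{-alg}}(R[M],S)\simeq\Map(M,S^\times)$. In particular, $R[-]$ preserves
    pushouts.

    \item A spectrum is \emph{$p$-finite} if it is connective and the sum of its
    homotopy groups is a finite $p$-group. If $M\ne0$ is $p$-finite with top homotopy
    group $\pi_kM$, a subgroup of order $p$ in $\pi_kM$ gives a cofiber sequence
    \begin{equation}\label{dev}
        \Sigma^kC_p\too M\too M''.
    \end{equation}
    The homotopy groups of $M''$ are quotients of those of $M$, of smaller total order.
    We refer to induction along \eqref{dev} as \emph{d\'evissage}.
\end{enumerate}

\section{Chromatic Preliminaries}\label{sec:prelim}

In this section, we state the results that we take from the literature, and record
some immediate consequences. The first is the $\infty$-semiadditivity of $\Sp_{T(n)}$,
and hence of its module categories, in the following form.

\begin{thm}[Ambidexterity; {\cite[Theorem A]{TeleAmbi}, \cite[Corollary 2.7]{Cyclo}}]
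\label{ambi}
Let $A$ be a ring and let $X$ be a $\pi$-finite space.
\begin{enumerate}
    \item For every $A$-module $N$, the functor $N\otimes_A-$ preserves $X$-shaped limits.
    \item Dualizable $A$-modules are closed under $X$-shaped limits and colimits.
\end{enumerate}
\end{thm}

The second is \cite[Theorem 9.2]{RW} (see \cite[Appendix]{JW} for $p=2$), lifted from
$K(n)$ to $E$ by \cite[Proposition 8.4]{HovStr}.

\begin{thm}[Ravenel--Wilson]\label{RW}
For $j\ge0$, the $E$-module $E[B^jC_p]$ is a direct sum of a finite number $d_j$ of
copies of $E$. We have $d_j>1$ for $j\le n$, and $d_j=1$ for $j>n$.
\end{thm}

In fact $d_j=p^{\binom nj}$, but we shall not use this.

\begin{thm}[Nilpotence; {\cite{HS}, see \cite[Corollary 5.1.17]{TeleAmbi}}]\label{nilp}
A $T(n)$-local associative ring spectrum with vanishing $K(n)$-homology is zero.
\end{thm}

\begin{cor}\label{basic}
\leavevmode
\begin{enumerate}
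    \item A filtered colimit of non-zero rings is non-zero.
    \item Let $R$ be a non-zero ring. A map $f$ between dualizable objects of
    $\Sp_{T(n)}$ is an isomorphism if $R\otimes f$ is.
    \item If $M$ is $p$-finite and $\pi_kM=0$ for $k\le n$, then $\one[M]\simeq\one$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{nilp}, a ring $S$ is non-zero if and only if $1\neq0$ in $K(n)_*S$.
Since $K(n)_*$ preserves filtered colimits, (1) follows.

For (2), let $N$ be the cofiber of $f$. As $R\otimes N=0$ and $K(n)_*R\ne0$, the
K\"unneth formula gives $K(n)_*N=0$. The endomorphism ring $N^\vee\otimes N$ then has
vanishing $K(n)$-homology, so it is zero, and so is $N$.

For (3), first let $M=\Sigma^kC_p$ with $k>n$. The unit $E\to E[M]$ is a split injection
into a free module of rank one, hence an isomorphism. By Theorem~\ref{ambi}(2) and
part (2), so is $\one\to\one[M]$. The general case follows by d\'evissage, because
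$\one[M'']\simeq\one[M]\otimes_{\one[\Sigma^kC_p]}\one$.
\end{proof}

\section{Splitting Group Algebras}\label{sec:split}

In this section, we prove Theorem~\ref{B}. We first give a criterion, valid over any
non-zero ring, for a family of characters to cut out a direct factor of a group
algebra. We then construct rings over which the criterion can be applied inductively.

\subsection{Points and direct factors}

Let $R$ be a non-zero ring. The space of \emph{points} of an $R$-algebra $A$ is
\[
    \Pt(A):=\Map_{R\text{-alg}}(A,R).
\]
We write $R_x$ for $R$, regarded as an $A$-algebra through a point $x$. Together, the
points define an \emph{evaluation map} $A\to\lim_xR_x=R^{\Pt(A)}$, natural in $A$. By
the universal property of the pushout, $\Pt(R_x\otimes_AR_y)$ is the space $P(x,y)$ of
paths from $x$ to $y$ in $\Pt(A)$, naturally in $x$ and $y$.

\begin{defn}
An $R$-algebra $A$ is \emph{split} if $\Pt(A)$ is $\pi$-finite and the evaluation map is
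an isomorphism.
\end{defn}

For example, $R$ is split, and so is the zero algebra, which has no points. The points
of a group algebra are the \emph{characters},
\[
    D_R(M):=\Map(M,R^\times)\simeq\Pt(R[M]).
\]

\begin{lem}\label{translate}
Let $M$ be $p$-finite, let $A=R[M]$, and let $x\in D_R(M)$. Then $R_x$ is a dualizable
$A$-module, and $R_x\otimes_AR_x\simeq R[\Sigma M]$ as $R$-algebras.
\end{lem}

\begin{proof}
Let $u\colon M\to A^\times$ be the tautological map. The $R$-algebra endomorphism of $A$
classified by $u+x$ is invertible, with inverse classified by $u-x$, and its composite
with the augmentation is $x$. We may therefore assume that $x=0$. Then
$R_0\otimes_AR_0\simeq R[\Sigma M]$ because $R[-]$ preserves pushouts. Moreover, the
point is the homotopy orbit space of $\Omega^\infty M$ acting on itself. Hence, the
$A$-module $R_0$ is the colimit of a diagram with value $A$ over the $\pi$-finite space
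$B\Omega^\infty M$. It is dualizable by Theorem~\ref{ambi}(2).
\end{proof}

We say that a map of rings $A\to B$ is a \emph{projection} if it identifies $B$ with the
direct factor $A[e^{-1}]$, for an idempotent $e\in\pi_0A$. The following is the main step.

\begin{prop}\label{factor}
Let $M$ be $p$-finite, let $A=R[M]$, and let $X\subseteq\Pt(A)$ be a union of finitely many
components. If $R_x\otimes_AR_y$ is split for all $x,y\in X$, then $A\to R^X$ is a projection.
\end{prop}

\begin{proof}
The path spaces of $X$ are $\pi$-finite by assumption, so $X$ is $\pi$-finite. Set
$B=R^X=\lim_{y\in X}R_y$, and let $J$ be the fiber of $A\to B$. For $x\in X$, we have
isomorphisms of $R$-algebras
\[
    R_x\otimes_AB
    \;\simeq\;\lim_{y\in X}\,(R_x\otimes_AR_y)
    \;\simeq\;\lim_{y\in X}R^{P(x,y)}
    \;\simeq\;R.
\]
The first is Theorem~\ref{ambi}(1), the second is the assumption, and the third holds
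because $\colim_{y\in X}P(x,y)$, the space of paths starting at $x$, is contractible.
Thus, $R_x\to R_x\otimes_AB$ is a map between initial $R$-algebras, and so
$R_x\otimes_AJ=0$. Using Theorem~\ref{ambi}(1) again,
\[
    B\otimes_AJ\;\simeq\;\lim_{x\in X}\,(R_x\otimes_AJ)\;=\;0.
\]

The $A$-module $B$ is dualizable, by Lemma~\ref{translate} and Theorem~\ref{ambi}(2). Its
dual $B^\vee$ is a $B$-module, hence a retract of $B^\vee\otimes_AB$. It follows that
$\hom_A(B,J)\simeq B^\vee\otimes_AJ=0$. The boundary map $B\to\Sigma J$ is therefore null,
and $A\to B$ has an $A$-linear section. The composite $A\to B\to A$ is multiplication by
an idempotent $e$, and $B\simeq A[e^{-1}]$.
\end{proof}

\subsection{Splitting rings}

To apply Proposition~\ref{factor} to all characters at once, we need distinct characters
to be disjoint, and we need there to be enough of them.

\begin{defn}\label{def:splitting}
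A non-zero ring $R$ is a \emph{splitting ring} if, for every $p$-finite spectrum $M$:
\begin{enumerate}
    \item[(S1)] if $x,y\in D_R(M)$ are not homotopic, then $R_x\otimes_{R[M]}R_y=0$;
    \item[(S2)] for every non-zero idempotent $e\in\pi_0R[M]$, there is an $x\in D_R(M)$
    with $x(e)=1$.
\end{enumerate}
\end{defn}

\begin{lem}\label{exist}
Every non-zero ring maps to a splitting ring.
\end{lem}

\begin{proof}
Let $M$ range over a set of representatives of the $p$-finite spectra. A \emph{problem}
over a ring $S$ is a triple $t=(M,x,y)$ with $x,y\in\pi_0D_S(M)$, or a pair $t=(M,e)$ with
$e\in\pi_0S[M]$ idempotent. We attach to it the $S$-algebra
\[
    B_t=S_x\otimes_{S[M]}S_y\qquad\text{or}\qquad B_t=S[M][e^{-1}],
\]
respectively. Call $t$ \emph{settled} if $B_t$ is zero or has an $S$-algebra map to $S$. A
non-zero ring is a splitting ring precisely when all its problems are settled. Problems can
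be pushed forward along a ring map $S\to S'$. This replaces $B_t$ by $S'\otimes_SB_t$, so
settled problems stay settled.

Let $S\ne0$. By Corollary~\ref{basic}(1) and Zorn's lemma, there is a maximal set $T$ of
problems over $S$ for which the coproduct of $S$-algebras $S^+:=\bigotimes_{t\in T}B_t$ is
non-zero. Every problem $t$ over $S$ becomes settled over $S^+$. Indeed, if $t\in T$ then
$B_t$ maps to $S^+$, and otherwise $S^+\otimes_SB_t=0$.

Choose a regular cardinal $\kappa$ such that the object $\one\in\Sp_{T(n)}$ and all the
rings $\one[M]$ are $\kappa$-compact. Then $\pi_0S[M]$ and $\pi_0D_S(M)$ commute with
$\kappa$-filtered colimits in $S$. Starting with the given ring $S_0$, set
$S_{\alpha+1}=S_\alpha^+$ and take colimits at limit ordinals. All these rings are non-zero
by Corollary~\ref{basic}(1). Every problem over $S_\kappa$ comes from some $S_\alpha$ with
$\alpha<\kappa$, and is therefore settled.
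\end{proof}

\subsection{Fourier inversion}

For the rest of the paper, we fix a splitting ring $R$ with a map $E\to R$, and abbreviate
$D=D_R$.

\begin{lem}\label{step}
Let $M$ be $p$-finite, and assume that $R[\Sigma M]$ is split.
\begin{enumerate}
    \item If $D(M)$ has at least $m$ components, where $m<\infty$, then $R^{\oplus m}$ is
    a retract of the $R$-module $R[M]$.
    \item If $\pi_0D(M)$ is finite, then $R[M]$ is split.
\end{enumerate}
\end{lem}

\begin{proof}
By (S1) and Lemma~\ref{translate}, each algebra $R_x\otimes_{R[M]}R_y$ is either zero or
isomorphic to $R[\Sigma M]$, so it is split. Hence, Proposition~\ref{factor} applies to every
finite union of components $X\subseteq D(M)$, and gives $R^X\simeq R[M][e^{-1}]$. Part (1)
follows, as $R^{\pi_0X}$ is a retract of $R^X$. For (2), take $X=D(M)$, which is then
$\pi$-finite. Every character factors through $R^X$, and so sends $1-e$ to $0$. By (S2), we
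have $e=1$.
\end{proof}

\begin{thm}\label{split}
For every $p$-finite spectrum $M$, the $R$-algebra $R[M]$ is split.
\end{thm}

\begin{proof}
We first treat $M=\Sigma^jC_p$, by descending induction on $j$. For $j>n$, we have
$R[M]\simeq R$. For the inductive step, $R[M]$ is free of rank $d_j$ by Theorem~\ref{RW}.
Since $\pi_0R$ is a non-zero commutative ring, Lemma~\ref{step}(1) shows that $D(M)$ has at
most $d_j$ components. So $R[M]$ is split by Lemma~\ref{step}(2).

It follows by d\'evissage that $\pi_0D(M)$ is finite for every $p$-finite $M$, using the
exact sequences
\[
    \pi_0D(M'')\too\pi_0D(M)\too\pi_0D(\Sigma^kC_p).
\]
Now $R[\Sigma^{n+1}M]\simeq R$ by Corollary~\ref{basic}(3), and we conclude by applying
Lemma~\ref{step}(2) successively to $\Sigma^nM,\dots,\Sigma M,M$.
\end{proof}

So far, we have not computed any space of characters. The theorem does this for us.

\begin{cor}\label{roots}
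We have $D(C_p)\simeq B^nC_p$.
\end{cor}

\begin{proof}
The space $D(C_p)$ underlies the $\FF_p$-module spectrum $\hom(C_p,R^\times)$. It is
$\pi$-finite by Theorem~\ref{split}, and $\Omega^{n+1}D(C_p)\simeq D(\Sigma^{n+1}C_p)$ is
contractible by Corollary~\ref{basic}(3). Therefore,
\[
    D(C_p)\simeq\prod_{j=0}^n(B^jC_p)^{e_j}
\]
for some integers $e_j\ge0$. The $R$-module $R^{D(C_p)}$ is dual to
$\bigotimes_jR[B^jC_p]^{\otimes e_j}$. Comparing ranks in $R[C_p]\simeq R^{D(C_p)}$, we get
\[
    p=d_0^{e_0}d_1^{e_1}\cdots d_n^{e_n}.
\]
As $p$ is prime and $d_0,\dots,d_n>1$, one of the $e_j$ equals $1$ and the others vanish. If
$e_n$ were zero, then $D(\Sigma^nC_p)\simeq\Omega^nD(C_p)$ would be contractible.
Theorem~\ref{split} would then give $R[\Sigma^nC_p]\simeq R$, contradicting $d_n>1$.
\end{proof}

\section{The Telescopic Fourier Transform}\label{sec:fourier}

In this section, we rewrite Theorem~\ref{split} in terms of Pontryagin duality, and descend
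it to the cyclotomic extension. Fix $r\ge1$, and set $\Lambda=\ZZ/p^r$ and $G=\Lambda^\times$.

\subsection{Higher roots of unity}

As $\Lambda$ is its own Pontryagin dual, every connective $\Lambda$-module $M$ satisfies
\[
    \widehat M:=\Map_\Lambda(M,\Sigma^n\Lambda)\simeq\Omega^{\infty-n}M^*.
\]
This space is $\pi$-finite when $M$ is. Let $S$ be a ring and let
$\omega\colon\Sigma^n\Lambda\to S^\times$ be a map of spectra. Composition with $\omega$ gives
a map $\widehat M\to\Map(M,S^\times)$. Evaluating at these characters defines the
\emph{Fourier transform}
\[
    \Four_\omega\colon S[M]\too S^{\widehat M},
\]
a map of $S$-algebras that is natural in $M$. For $\pi$-finite $M$, it commutes with base change
in $S$, by Theorem~\ref{ambi}(1).

\begin{prop}\label{zeta}
There is a map $\zeta\colon\Sigma^n\Lambda\to R^\times$ such that $\Four_\zeta$ is an isomorphism
for every connective $\pi$-finite $\Lambda$-module $M$.
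\end{prop}

\begin{proof}
Consider the $\Lambda$-module $\mu=\tau_{\ge0}\hom(\Lambda,R^\times)$. By adjunction, the canonical
map $\mu\to R^\times$ induces $\Map_\Lambda(M,\mu)\simeq D(M)$ for all connective $\Lambda$-modules
$M$. In view of Theorem~\ref{split}, it suffices to show that $\mu\simeq\Sigma^n\Lambda$.

We have fiber sequences
\[
    D(\ZZ/p^{s-1})\too D(\ZZ/p^s)\too D(C_p)\simeq B^nC_p.
\]
Since $n\ge1$, induction on $s$ shows that $D(\ZZ/p^s)$ has a single non-zero homotopy group, of
order $p^s$ and in degree $n$. Hence, $\mu\simeq\Sigma^nN$ for a discrete $\Lambda$-module $N$ of
order $p^r$. The $p$-torsion subgroup of $N$ is $\pi_n\Map_\Lambda(C_p,\mu)\simeq\pi_nD(C_p)$, which
has order $p$. So $N$ is cyclic.
\end{proof}

\subsection{Descent to the cyclotomic extension}

We begin by constructing the extension. Let $X$ be the component of the trivial character in
$D_\one(\Sigma^nC_p)$. Since $\one[\Sigma^{n+1}C_p]\simeq\one$, the space $X$ is contractible, and
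by Lemma~\ref{translate} it satisfies the hypothesis of Proposition~\ref{factor}, over the base ring
$\one$. Thus, the augmentation $\one[\Sigma^nC_p]\to\one$ is a projection. By cobase change along the
inclusion $C_p\subseteq\Lambda$, so is
\[
    q\colon\one[\Sigma^n\Lambda]\too\one[\Sigma^n\ZZ/p^{r-1}].
\]
Let $\varepsilon$ be the corresponding idempotent. The group $G$ acts on both sides by scalar
multiplication, and $q$ is equivariant, so $\varepsilon$ is $G$-invariant.

\begin{defn}[cf.\ {\cite[Definition 4.7]{Cyclo}}]
The \emph{cyclotomic extension} is the complementary factor
\[
    R^f_{n,r}:=\one[\Sigma^n\Lambda][(1-\varepsilon)^{-1}],
\]
with the induced action of $G$. We let $\omega\colon\Sigma^n\Lambda\to(R^f_{n,r})^\times$ be the
tautological map.
\end{defn}

\begin{thm}\label{main}
The ring $R^f_{n,r}$ is a faithful $G$-Galois extension of $\one$, and
\[
    \Four_\omega\colon R^f_{n,r}[M]\too(R^f_{n,r})^{\Omega^{\infty-n}M^*}
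\]
is an isomorphism for every connective $\pi$-finite $\ZZ/p^r$-module $M$.
\end{thm}

\begin{proof}
Write $C=R^f_{n,r}$. Apart from faithfulness, the claim is that the three maps
\begin{equation}\label{three}
    \one\too C^{hG},\qquad
    C\otimes C\too\prod_GC,\qquad
    \Four_\omega\colon C[M]\too C^{\widehat M}
\end{equation}
are isomorphisms, the first two being the maps in the definition of a Galois extension
\cite{Rognes}. As a retract of $\one[B^n\Lambda]$, the object $C$ is dualizable in $\Sp_{T(n)}$. By
Theorem~\ref{ambi}(2), so are all six terms in \eqref{three}. By Corollary~\ref{basic}(2), we may
therefore check the claim after tensoring with $R$. By Theorem~\ref{ambi}(1), this turns
\eqref{three} into the corresponding maps for the $R$-algebra $R\otimes C$.

To compute $R\otimes C$, we apply Proposition~\ref{zeta} to the source and target of
$\Sigma^n\Lambda\to\Sigma^n\ZZ/p^{r-1}$. The functor $M\mapsto\widehat M$ takes this map to the
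inclusion of sets $p\Lambda\subseteq\Lambda$. By naturality, $\Four_\zeta$ identifies $R\otimes q$,
$G$-equivariantly, with the restriction $R^\Lambda\to R^{p\Lambda}$. Since
$\Lambda\smallsetminus p\Lambda=G$, passing to complementary factors gives
\[
    R\otimes C\simeq\prod_{a\in G}R,
\]
with $G$ acting by translation on the index set. This is the trivial $G$-Galois extension of $R$, so
the first two maps become isomorphisms.

By the definition of $\Four_\zeta$, the $a$-th coordinate of $\omega$ is $\zeta\circ a$. The third map
thus becomes the product of the maps $\Four_{\zeta\circ a}$ for $a\in G$. Each of these differs from
$\Four_\zeta$ by an automorphism of $\widehat M$, and so is an isomorphism by Proposition~\ref{zeta}.

Finally, if $N\in\Sp_{T(n)}$ satisfies $N\otimes C=0$, then
$N\simeq N\otimes C^{hG}\simeq(N\otimes C)^{hG}=0$ by Theorem~\ref{ambi}(1). Hence, $C$ is faithful.
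\end{proof}

This completes the proof of Theorem~\ref{A}.

\begin{rem}
Some input beyond ambidexterity and height is unavoidable, since Yuan \cite{Yuan} has constructed a
stable $\infty$-semiadditive example of height $1$ in which the cyclotomic extension is not Galois.
In our proof, it is the finite ranks in Theorem~\ref{RW} that bound the number of characters.
\end{rem}

\section{Spherical Duality}\label{sec:spherical}

In this final section, we descend Theorem~\ref{split} from $R$ to $E$ for all $p$-finite spectra.
Let $\pic(E)$ be the Picard spectrum of $K(n)$-local $E$-modules, so that
$D_E(M)\simeq\Omega\Map(M,\pic(E))$. The additional input is the following.

\begin{thm}[{\cite[Proposition 8.14]{Null}}]\label{pic}
We have $\Map(C_p,\pic(E))\simeq B^{n+1}C_p$.
\end{thm}

In particular, $D_E(C_p)\simeq B^nC_p$. Let $\cP$ be the $\infty$-category of $n$-truncated
$p$-finite spectra.

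\begin{lem}\label{compare}
Let $Y$ be a spectrum with $\Map(C_p,Y)\simeq B^nC_p$, and let $\theta\colon D_E\to\Map(-,Y)$ be a map
of presheaves of spaces on $\cP$. If $\theta$ is injective on $\pi_0$ at $\Sigma^nC_p$, then it is an
isomorphism.
\end{lem}

\begin{proof}
Both presheaves take finite sums to products, so $\theta$ respects the group structures. At
$\Sigma^nC_p$, it is an injection between sets with $p$ elements, hence a bijection. At $\Sigma^kC_p$,
it is a map $B^{n-k}C_p\to B^{n-k}C_p$ whose $(n-k)$-fold looping is this bijection, hence an
isomorphism.

By Theorem~\ref{pic} and d\'evissage, $\Map(M,\pic(E))$ is connected for every $M\in\cP$. Thus, for a
sequence \eqref{dev} in $\cP$, the second map in the fiber sequence
\[
    D_E(M'')\too D_E(M)\too D_E(\Sigma^kC_p)
\]
is surjective on $\pi_0$. The claim now follows by d\'evissage and the five lemma.
\end{proof}

\begin{thm}\label{spherical}
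There are isomorphisms of $E$-algebras
\[
    E[M]\iso E^{D_E(M)}\simeq E^{\Map(M,\Sigma^nI)},
\]
natural in the $p$-finite spectrum $M$.
\end{thm}

\begin{proof}
Corollary~\ref{basic}(3), applied to $\tau_{>n}M$, gives $E[M]\simeq E[\tau_{\le n}M]$. So all three
terms invert the map $M\to\tau_{\le n}M$, and we may restrict to $\cP$.

We first apply Lemma~\ref{compare} to $D_E\to D_R$. Suppose that $x\colon\Sigma^nC_p\to E^\times$ becomes
null over $R$, and let $\varepsilon\in\pi_0\one[\Sigma^nC_p]$ be the idempotent of the augmentation. The
idempotent $x(\varepsilon)$ of the domain $\pi_0E$ maps to $1\in\pi_0R$, so it equals $1$. Hence, $x$
factors through the augmentation, and is null. We conclude that $D_E(M)\simeq D_R(M)$.

By Theorems~\ref{ambi}(1) and~\ref{split}, the evaluation map $E[M]\to E^{D_E(M)}$ therefore becomes an
isomorphism after applying $R\otimes_E-$. This functor is conservative. Indeed, for the residue field
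$K=E/(p,u_1,\dots,u_{n-1})$, the functor $\pi_*(K\otimes_E-)$ detects zero $K(n)$-local $E$-modules and
satisfies a K\"unneth formula, and $R\ne0$. This gives the first isomorphism.

For the second, note that $\cP$ has finite colimits, computed by $n$-truncating those of spectra, and that
$D_E$ takes them to limits. By \cite[Corollary 5.3.5.4]{HTT}, we can write
$D_E\simeq\colim_\alpha\Map(-,M_\alpha)$ for a filtered diagram in $\cP$. Let $N$ be the colimit of the
$M_\alpha$ in spectra. Then
\[
    D_E(\Sigma^nC_p)\simeq\colim_\alpha\Hom(C_p,\pi_nM_\alpha)\simeq\Hom(C_p,\pi_nN),
\]
so the $p$-torsion subgroup of $\pi_nN$ has order $p$. Choose a homomorphism $\pi_nN\to\QQ_p/\ZZ_p$ that is
injective on this subgroup. By the defining property of $I$, it is induced by a map $N\to\Sigma^nI$.
Lemma~\ref{compare} now shows that the composite
\[
    D_E\too\Map(-,N)\too\Map(-,\Sigma^nI)
\]
is an isomorphism.
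\end{proof}

\end{document}
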